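\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Equilibria with non-convex attraction]{Uniqueness of equilibria for McKean--Vlasov equations with non-convex, anisotropic attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibria of the McKean--Vlasov equation in $\R^d$ when the attractive kernel is a convex function of the logarithm of an arbitrary norm, and the external potential is even and convex. Sublinear powers and logarithms are typical kernels. Uniqueness was known for convex kernels, for weak interactions, and in some radially symmetric cases. We prove it for the whole class, at any temperature above the collapse threshold. If the external potential is uniformly convex, we also show that the Bakry--\'Emery bound on the spectral gap survives the interaction, for any number of particles and for the linearized equation. The main tool is a defective logarithmic Sobolev inequality for the particle system, which is deduced from the logarithmic Brunn--Minkowski inequality.
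\end{abstract}

\maketitle

\section{Introduction}

Consider the McKean--Vlasov equation
\begin{equation}\label{MV}
\frac{\partial\mu}{\partial t}=\Delta\mu+\nabla\cdot\big(\mu\,\nabla(V+W*\mu)\big)\,,\quad x\in\R^d\,,\quad t>0\,,
\end{equation}
for a probability density $\mu$, with $d\ge1$. Here $V$ is an \emph{external potential}, which takes the value $+\infty$ outside of the container if there is one, and $W$ is an even \emph{interaction kernel}. The inverse temperature is included in $V$ and $W$. We call \emph{equilibrium} a bounded probability density $\mu$ such that $\int W_+\,\mu\,dx<\infty$ and
\begin{equation}\label{Eq}
\mu=\T\mu\,,\quad\mbox{where}\quad\T\mu:=\frac{e^{-V-W*\mu}}{\int_{\R^d}e^{-V-W*\mu}\,dx}\,.
\end{equation}
Equilibria are the stationary solutions of \eqref{MV} with zero flux, and the critical points of the \emph{free energy}
\[
\F[\mu]:=\int\mu\,\log\mu\,dx+\int V\mu\,dx+\frac12\iint W(x-y)\,\mu(x)\,\mu(y)\,dx\,dy\,.
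\]
Non-uniqueness in \eqref{Eq} is the source of phase transitions and metastability: see for instance \cite{CGPS,Ki}. Our goal is to exclude it for a large class of attractive kernels.

Uniqueness holds by a contraction argument if the interaction is weak, and by convexity if $W$ is of positive type. According to \cite{Mc,CMV,Ma}, it also holds at all temperatures, under mild non-degeneracy conditions, if $V$ and $W$ are convex, because $\F$ is then displacement convex. Many attractive kernels, like $|x|^\alpha$ with $0<\alpha<1$ or $\log(1+|x|^2)$, are neither convex nor of positive type.

For such kernels, the methods that work at low temperature rely on radial symmetry. When $V=0$ and $W$ is radial, steady states are radial up to a translation by \cite{CHVY}. Uniqueness has been obtained among radial functions for the logarithmic kernel in the plane in \cite{Aly,BKLN,Lin}, and for homogeneous kernels and suitable diffusions in \cite{CCH}. For general radial kernels and a diffusion $\Delta\mu^m$, it has been shown in \cite{DYY} that uniqueness holds if $m\ge2$ and may fail if $1<m<2$. Linear diffusion is left there as an open problem. We refer to \cite{CDP} for existence results and to \cite{CCY} for a review. These uniqueness methods do not apply if $V$ or $W$ is not radial. To our knowledge, even the uniqueness of the minimizer of $\F$ was unknown for $W=\beta\,|x|^{1/2}$ in a square with $\beta$ large, or for $V=0$ and $W=(|x_1|+|x_2|)^{1/2}$.

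Let $\|\cdot\|$ be any norm on $\R^d$, while $|\cdot|$ is the Euclidean one. We make the following assumptions.
\begin{enumerate}
\item[(H1)] $W(x)=w(\log\|x\|)$, where $w:\R\to\R$ is convex and nondecreasing, $w(t)=O(e^t)$ as $t\to+\infty$, and $\chi:=\lim_{t\to-\infty}w'(t)<2\,d$.
\item[(H2)] $V:\R^d\to\R\cup\{+\infty\}$ is even, convex, lower semicontinuous, finite near the origin, and $(V(x)+W(x))/\log|x|\to+\infty$ as $|x|\to\infty$.
\end{enumerate}
We denote by $L$ the largest linear subspace along which $V$ is invariant. Hence $L=\{0\}$ if $e^{-V}$ is integrable, and $L=\R^d$ if $V=0$. Our main result is the following.

\begin{Theorem}\label{Thm:Main}
Assume {\rm(H1)} and {\rm(H2)}. Then $\F$ has an even minimizer $\mu_\infty$, and the equilibria are exactly the functions $\mu_\infty(\cdot-a)$ with $a\in L$.
\end{Theorem}

The theorem applies to $W=\beta\,\|x\|^\alpha$ for all $\beta>0$ and $\alpha\in(0,1]$, with or without confinement. If $e^{-V}$ is integrable, it also applies to $\beta\,\log(1+\|x\|^\gamma)$ for all $\beta$, $\gamma>0$, and to the anisotropic Keller--Segel kernel $\chi\,\log\|x\|$ for $0<\chi<2\,d$. The value $\chi=2\,d$ is the collapse threshold, beyond which $\F$ is unbounded from below. In a bounded container the growth condition on $w$ is no restriction. The symmetry of $V$ and the convexity of $w$ are discussed in Section~\ref{Sec:Conclusion}.

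Our second result is quantitative. For a bounded function $f$ such that $\int f\,\mu_\infty\,dx=0$, let
\[
\phi_f:=f+W*(f\,\mu_\infty)\,,\quad\mathsf Q_1[f]:=\int f\,\phi_f\,\mu_\infty\,dx\,,\quad\mathsf Q_2[f]:=\int|\nabla\phi_f|^2\,\mu_\infty\,dx\,.
\]
As in \cite{CD}, $\mathsf Q_1$ is the Hessian of the free energy, the linearization of \eqref{MV} is symmetric with respect to $\mathsf Q_1$, and its spectral gap is measured by $\mathsf Q_2/\mathsf Q_1$.

\begin{Theorem}\label{Thm:Gap}
Assume {\rm(H1)}, {\rm(H2)}, and that $V-\frac\kappa2\,|x|^2$ is convex for some $\kappa>0$.
\begin{enumerate}
\item[(i)] Let $N\ge1$ and $J_{ij}\ge0$. If $P$ is a probability measure on $\R^{dN}$ with density proportional to $\exp\big(-\sum_iV(x_i)-\sum_{i<j}J_{ij}\,W(x_i-x_j)\big)$, then
\[
\kappa\,\mathrm{Var}_P(F)\le\int|\nabla F|^2\,dP\quad\forall\,F\in C_c^\infty(\R^{dN})\,.
\]
\item[(ii)] We have $\mathsf Q_1[f]>0$ unless $f\,\mu_\infty=0$, and $\kappa\,\mathsf Q_1[f]\le\mathsf Q_2[f]$ whenever $\phi_f$ is Lipschitz.
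\end{enumerate}
\end{Theorem}

The constant in (i) is optimal for $V=\frac\kappa2\,|x|^2$, since the center of mass is then Gaussian. For convex kernels, (i) follows from the Bakry--\'Emery criterion. The inequality in (ii) has been proved in \cite{CD} for the planar Keller--Segel model with harmonic potential, using spherical harmonics.

\medskip
Section~\ref{Sec:Apriori} collects \emph{a priori} estimates. In Section~\ref{Sec:LSI} we write the law of the particle system as a log-concave mixture of log-concave measures, and deduce a defective logarithmic Sobolev inequality. This step uses the logarithmic Brunn--Minkowski inequality, which was conjectured in \cite{BLYZ} and has been proved in the recent preprint \cite{OAI}. A mean field limit shows in Section~\ref{Sec:MF} that all equilibria are minimizers. Theorem~\ref{Thm:Main} follows in Section~\ref{Sec:Unique} from a topological argument, and Theorem~\ref{Thm:Gap} is proved in Section~\ref{Sec:Gap}.

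\section{A priori estimates}\label{Sec:Apriori}

From now on we assume (H1)--(H2) and, with no loss of generality, that $V(0)=0$ and $w(0)=0$. Let $B_R:=\{\|x\|\le R\}$ and $U:=V+W_+$. Then $V\ge0$, and $e^{-\eta U}$ decays faster than any power of $|x|$ for any $\eta>0$. By convexity, $w'(t)\le C\,e^t$ for $t\ge0$, so that $W_+$ is Lipschitz. The function $W_-$ is supported in $B_1$ and, for some $\chi'\in(\chi,2\,d)$,
\begin{equation}\label{Wminus}
W_-(x)\le\chi'\,\big(\log(1+|x|)-\log|x|\big)+C\,.
\end{equation}
We define $\F$, with values in $\R\cup\{+\infty\}$, on the set $\mathcal P$ of the probability densities such that $\int(|\log\mu|+U)\,\mu\,dx<\infty$, and set $m:=\inf_{\mathcal P}\F$. Relative entropy is denoted by $H(\cdot\,|\,\cdot)$. Sets of densities carry the topology of $L^1(\R^d)$.

\begin{Lemma}\label{Lem:Bounds}
Let $\mu$ be a probability density such that $\int_{B_A}\mu\,dx\ge\frac12$, $\int W_+\,\mu\,dx\le A$ and $W_-*\mu\le A$. Then $\T\mu\le C\,e^{-V-W_+/2}$. If moreover $\mu=\T\mu$, then
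\begin{equation}\label{Bounds}
|W*\mu-W_+|\le C\quad\mbox{and}\quad\mu\le C\,e^{-U}\,.
\end{equation}
The constants depend on $\mu$ only through $A$.
\end{Lemma}

\begin{proof}
Since $W_+$ is even and Lipschitz, we have $\frac12\,W_+(x)-C\le(W_+*\mu)(x)\le A+C\,|x|$. This bounds the numerator in \eqref{Eq} from above and the denominator from below. If $\mu=\T\mu$, we get $\int|y|\,\mu\,dy\le C$, hence $|W_+*\mu-W_+|\le C$, and \eqref{Bounds} follows.
\end{proof}

Any equilibrium satisfies these assumptions for some $A$. It therefore belongs to
\[
\mathcal D_C:=\{\rho\in\mathcal P\,:\,\rho\le C\,e^{-U}\}
\]
for some $C$. By dominated convergence, $\F$ is finite and continuous on each $\mathcal D_C$.

To remove the translations, let $\langle x\rangle:=\sqrt{1+|x|^2}$. The function $a\mapsto\int(\langle x-a\rangle-\langle x\rangle)\,\mu\,dx$ is strictly convex and coercive on $L$. Its minimum point $a(\mu)$ depends continuously on $\mu$. We say that $\mu$ is \emph{centered} if $a(\mu)=0$, that is,
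\begin{equation}\label{Center}
\int\frac{x\cdot b}{\langle x\rangle}\,\mu\,dx=0\quad\forall\,b\in L\,.
\end{equation}
The centering map $\mu\mapsto\mu(\cdot+a(\mu))$ is continuous, and it preserves $\F$ and \eqref{Eq}. Let $\M$ be the set of the centered minimizers of $\F$.

\begin{Lemma}\label{Lem:Compact}
The infimum $m$ is finite, and any centered minimizing sequence has a subsequence which converges in $L^1$ to an element of $\M$. The elements of $\M$ are equilibria, and they satisfy \eqref{Bounds} with a common constant.
\end{Lemma}

\begin{proof}
\emph{Step 1. Coercivity.} For $\mu\in\mathcal P$, let $S:=\int\mu\log\mu\,dx$,
\[
J:=\int V\,d\mu+\frac12\iint W_+(x-y)\,d\mu\,d\mu\quad\mbox{and}\quad\ell:=\iint\log(1+|x-y|)\,d\mu\,d\mu\,.
\]
Since $2\,V(\frac{x-y}2)\le V(x)+V(y)$, we have $\iint U(\frac{x-y}2)\,d\mu\,d\mu\le2\,J$. By (H2), $\ell\le\eta\,J+C_\eta$ for any $\eta>0$. The logarithmic Hardy--Littlewood--Sobolev inequality of \cite{CL,Be} reads
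\[
S+d\iint\log|x-y|\,d\mu\,d\mu\ge-\,C\,.
\]
With \eqref{Wminus}, it gives
\[
S\ge-\,d\,\ell-C\quad\mbox{and}\quad\F[\mu]\ge\Big(1-\frac{\chi'}{2\,d}\Big)\,S+J-\frac{\chi'}2\,\ell-C\,.
\]
Hence $m$ is finite, and $|S|+J\le C$ if $\F[\mu]\le m+1$.

Assume that such a $\mu$ is centered. There is a point $y$ with $V(y)+(W_+*\mu)(y)\le2\,J$. Then $\int U(\frac{x-y}2)\,d\mu(x)\le C$, so that three quarters of the mass lie within a bounded distance of $y$. The sublevel sets of $V$ are closed, convex and symmetric, and thus within a bounded distance of $L$. Applying \eqref{Center} with $b$ equal to the orthogonal projection of $y$ on $L$, we find that $|y|\le C$. As a consequence,
\begin{equation}\label{Unif}
\int U\mu\,dx\le C\,,\quad\int\mu\,|\log\mu|\,dx\le C\quad\mbox{and}\quad W_-*\mu\le C\,.
\end{equation}
For the last bound we have used Young's inequality $a\,b\le a\log_+a+e^b$ and the local integrability of $e^{W_-/2}$.

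\smallskip\noindent\emph{Step 2. Compactness.} By \eqref{Unif}, a centered minimizing sequence $(\mu_j)$ converges weakly in $L^1$, up to a subsequence, to a centered $\mu\in\mathcal P$. Along this sequence, $J$ is lower semicontinuous. So is $S$, because $\int U\mu_j\,dx$ is bounded and $S+\eta\int U\mu\,dx$ is a relative entropy, up to a constant, for any $\eta>0$. The integral involving $W_-$ converges, because
\[
\iint(W_--M)_+(x-y)\,d\mu_j\,d\mu_j\le C\int_{\{\mu_j>M'\}}\mu_j\,dx+M'\int(W_--M)_+\,dx
\]
is uniformly small if $M'$ and then $M$ are large. Hence $\mu\in\M$ and $S[\mu_j]\to S[\mu]$. By Pinsker's inequality,
\[
\tfrac18\,\|\mu_j-\mu\|_{L^1}^2\le\tfrac12\,S[\mu_j]+\tfrac12\,S[\mu]-S\big[\tfrac12\,(\mu_j+\mu)\big]\,,
\]
and the right hand side tends to $0$ by lower semicontinuity.

\smallskip\noindent\emph{Step 3. The Euler--Lagrange equation.} Let $\mu\in\M$. By \eqref{Unif}, Lemma~\ref{Lem:Bounds} applies with a fixed $A$. Let $\mathcal W[\rho]:=\iint W(x-y)\,\rho(x)\,\rho(y)\,dx\,dy$. On the segment joining $\mu$ to $\T\mu$, the three terms of $\F[\rho]-\frac12\,\mathcal W[\rho-\mu]-H(\rho\,|\,\T\mu)$ are finite, and this expression does not depend on $\rho$. By convexity of $H$, for $h\in[0,1]$,
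\begin{equation}\label{Descent}
\F[\mu+h\,(\T\mu-\mu)]\le\F[\mu]-h\,H(\mu\,|\,\T\mu)+\tfrac12\,h^2\,\mathcal W[\T\mu-\mu]\,.
\end{equation}
Letting $h\to0$, we obtain $\mu=\T\mu$, and conclude by Lemma~\ref{Lem:Bounds}.
\end{proof}

\section{A defective logarithmic Sobolev inequality}\label{Sec:LSI}

In this section we consider a probability measure on $\R^n$ of the form
\begin{equation}\label{Model}
P(dx)=c\,e^{-\Theta(x)}\prod_{i=1}^Ef_i(x)^{-\eps_i}\,dx\,,\quad f_i:=1+p_i^k\,.
\end{equation}
Here $k\ge1$, $\eps_i>0$, and the $p_i$ are seminorms. The function $\Theta$ is even and lower semicontinuous, the set $\{\Theta<\infty\}$ is bounded and has nonempty interior, and $\Theta-\frac\kappa2\,|x|^2$ is convex for some $\kappa>0$. In general $P$ is not log-concave. Three known results will be used.
\begin{enumerate}
\item[(a)] \emph{Logarithmic Brunn--Minkowski inequality} \cite[Theorem 1.1]{OAI}. Let $K_0$, $K_1\subset\R^n$ be origin-symmetric convex bodies with support functions $h_0$, $h_1$, and let $\lambda\in[0,1]$. Then the set
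\[
K_\lambda:=\big\{x\,:\,x\cdot u\le h_0(u)^{1-\lambda}\,h_1(u)^\lambda\ \ \forall\,u\in\R^n\big\}
\]
has volume $|K_\lambda|\ge|K_0|^{1-\lambda}\,|K_1|^\lambda$.
\item[(b)] \emph{Pr\'ekopa's theorem} \cite{Pr}. Marginals of log-concave functions are log-concave.
\item[(c)] \emph{Bakry--\'Emery inequality} \cite{BE,BL}. If $\Pi=e^{-\Phi}\,dx$ and $e^\psi\,\Pi$ are probability measures, $\Phi-\frac\kappa2\,|x|^2$ is convex with values in $\R\cup\{+\infty\}$, and $\psi$ is Lipschitz, then $H(e^\psi\,\Pi\,|\,\Pi)\le\frac1{2\kappa}\int|\nabla\psi|^2\,e^\psi\,d\Pi$.
\end{enumerate}

\subsection{A log-concave mixture}

We attach a scale variable $s_i\in\R$ to each factor in \eqref{Model}. Such variables are a classical tool for gradient models: see \cite{BS,BCS}. In \cite{ENT} they are combined with the Gaussian (B) theorem of \cite{CFM} and with Pr\'ekopa's theorem. Related concavity properties of a single radial weight $e^{-w(\log|x|)}$ can be found in \cite{CR,CE}. The next lemma is a functional form of (a), in the spirit of \cite{Sa}.

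\begin{Lemma}\label{Lem:LC}
Let $I$ be an interval and let $\Theta:\R^n\times I\to\R\cup\{+\infty\}$ be convex. Assume that each $\Theta(\cdot,\theta)$ is even, lower semicontinuous, and infinite outside of a bounded set. Then
\[
Z(s,\theta):=\int_{\R^n}\exp\Big(-\Theta(x,\theta)-\sum_ie^{s_i}f_i(x)\Big)\,dx
\]
is log-concave on $\R^E\times I$.
\end{Lemma}

\begin{proof}
For $z=(r,h,\theta)\in\R^E\times\R\times I$, the set
\[
K(z):=\{x\,:\,\Theta(x,\theta)\le h\,,\ p_i(x)\le e^{r_i}\ \forall\,i\}
\]
is compact, convex and symmetric. Assume that $K_0=K(z_0)$ and $K_1=K(z_1)$ have positive volume. Let $z=(r,h,\theta)=(1-\lambda)\,z_0+\lambda\,z_1$ and $x\in K_\lambda$. Since $K_\lambda\subset(1-\lambda)\,K_0+\lambda\,K_1$, we have $\Theta(x,\theta)\le h$. If $u\cdot y\le p_i(y)$ for all $y$, then $h_0(u)^{1-\lambda}\,h_1(u)^\lambda\le e^{r_i}$. Taking the supremum over such $u$, we get $p_i(x)\le e^{r_i}$. Hence $K_\lambda\subset K(z)$, and $z\mapsto|K(z)|$ is log-concave by (a). By Fubini's theorem,
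\[
Z(s,\theta)=\iint|K(r,h,\theta)|\,e^{-h}\prod_ik\,\exp\big(s_i+k\,r_i-e^{s_i+k\,r_i}-e^{s_i}\big)\,dr\,dh\,.
\]
The integrand is log-concave in all variables, and (b) applies.
\end{proof}

We write $Z(s)$ when $\Theta$ is the function in \eqref{Model}, which does not depend on $\theta$. Consider the probability densities
\[
\gamma_i(\sigma):=\frac{\exp(\eps_i\,\sigma-e^\sigma)}{\Gamma(\eps_i)}\ \mbox{ on }\R\quad\mbox{and}\quad\gamma(s\,|\,x):=\prod_i\gamma_i\big(s_i+\log f_i(x)\big)\ \mbox{ on }\R^E\,.
\]
To a probability measure $Q\ll P$ we associate the joint law $Q(dx)\,\gamma(s\,|\,x)\,ds$. We denote by $\overline Q(s)$ the density of $s$, which is smooth and positive, and by $Q_s$ the law of $x$ given $s$. For $Q=P$, the powers of $f_i$ cancel and we find that
\begin{equation}\label{Mixture}
\overline P(s)=c'\,e^{\sum_i\eps_is_i}\,Z(s)\,,\quad P_s(dx)=\frac1{Z(s)}\,e^{-\Theta(x)-\sum_ie^{s_i}f_i(x)}\,dx\,.
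\end{equation}
Thus $\overline P$ is log-concave, and each $P_s$ is even and satisfies the assumption of (c).

\subsection{An entropy estimate}

We now split the entropy into a conditional part and a marginal part, as in \cite{GOVW,BB}. The marginal $\overline P$ is not uniformly log-concave. We estimate its contribution by a transport argument of the type used in \cite{Co}, at the price of an additive error.

\begin{Proposition}\label{Prop:LSI}
Assume that $\log f_i\le B$ on $\{\Theta<\infty\}$ for all $i$, with $B\ge1$. Let $Q=e^\psi P$ be a probability measure, with $\psi$ Lipschitz. Then for any $\eta\in(0,1/B]$,
\[
H(Q\,|\,P)\le\frac1{\kappa\,\eta}\int|\nabla\psi|^2\,dQ+\eta\,B^2\sum_i\eps_i\,.
\]
\end{Proposition}

\begin{proof}
\emph{Step 1. The conditional part.} Let $H_s:=H(Q_s\,|\,P_s)$. Since $Q_s$ is proportional to $e^\psi P_s$, the chain rule for the entropy and (c) give
\begin{equation}\label{Chain}
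H(Q\,|\,P)=H(\overline Q\,|\,\overline P)+\int H_s\,\overline Q\,ds\,,\quad\int H_s\,\overline Q\,ds\le\frac1{2\,\kappa}\int|\nabla\psi|^2\,dQ\,.
\end{equation}
Let $q_i(s):=e^{s_i}\int f_i\,dQ_s$. By definition of $\gamma$,
\begin{equation}\label{Score}
\partial_i\log\overline Q=\eps_i-q_i\quad\mbox{and}\quad\int q_i\,\overline Q\,ds=\eps_i\,.
\end{equation}

\smallskip\noindent\emph{Step 2. A one-sided estimate for $\overline P$.} Let $s$, $a\in\R^E$ with $|a_i|\le B$ for all $i$. By Lemma~\ref{Lem:LC},
\[
\eta\,\log\frac{Z(s+a)}{Z(s)}\le-\log\frac{Z(s-\eta\,a)}{Z(s)}=-\log\int\exp\Big(-\sum_i(e^{-\eta a_i}-1)\,e^{s_i}f_i\Big)\,dP_s\,.
\]
By Jensen's inequality with respect to $Q_s$, the right hand side is at most
\[
\sum_i(e^{-\eta a_i}-1)\,q_i(s)+H_s\,.
\]
We use $e^y-1\le y+y^2$ for $|y|\le1$, together with \eqref{Mixture} and \eqref{Score}, and obtain
\begin{equation}\label{OneSided}
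\log\frac{\overline P(s+a)}{\overline P(s)}\le a\cdot\nabla\log\overline Q(s)+\eta\,B^2\sum_iq_i(s)+\frac{H_s}\eta\,.
\end{equation}

\smallskip\noindent\emph{Step 3. A transport map with bounded displacement.} Let $T$ be the Knothe map from $\overline Q$ to $\overline P$. Its component $T_i(s_1,\dots,s_i)$ is defined by $G_i^P(T_i)=G_i^Q(s_i)$. Here $G_i^Q$ is the distribution function of the $i$-th coordinate under $\overline Q$ when the previous ones are $s_1,\dots,s_{i-1}$, and $G_i^P$ is the one under $\overline P$ when the previous ones are $T_1,\dots,T_{i-1}$. The map $T$ is smooth, $\partial_iT_i>0$, and
\[
\overline Q(s)=\overline P(T(s))\,\prod_i\partial_iT_i(s)\,.
\]
Given $x$, the coordinates $s_i$ are independent. Both conditional laws are therefore mixtures of the densities $\gamma_i(\cdot+b)$ with $b\in[0,B]$. If $G_i$ is the distribution function of $\gamma_i$, then $G_i^P$ and $G_i^Q$ lie between $G_i$ and $G_i(\cdot+B)$. This proves that $a(s):=T(s)-s$ satisfies $|a_i|\le B$.

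\smallskip\noindent\emph{Step 4. The marginal part.} Since $\log\partial_iT_i\le\partial_ia_i$, we infer from \eqref{OneSided} that
\[
\log\frac{\overline Q(s)}{\overline P(s)}\le\sum_i\big(\partial_ia_i+a_i\,\partial_i\log\overline Q\big)+\eta\,B^2\sum_iq_i(s)+\frac{H_s}\eta\,.
\]
Each term of the first sum has zero integral against $\overline Q$. Indeed $a_i\,\overline Q$ tends to $0$ as $|s_i|\to\infty$, $a_i\,\partial_i\overline Q$ is integrable by \eqref{Score}, and $\partial_ia_i\ge-1$, so that the integration by parts in $s_i$ is justified by monotone convergence. Hence
\[
H(\overline Q\,|\,\overline P)\le\eta\,B^2\sum_i\eps_i+\frac1\eta\int H_s\,\overline Q\,ds\,.
\]
We conclude with \eqref{Chain} and $1+1/\eta\le2/\eta$.
\end{proof}

\section{The mean field limit}\label{Sec:MF}

To apply Proposition~\ref{Prop:LSI}, we approximate $W$ by kernels that give rise to measures of the form \eqref{Model}. The constants deteriorate along the approximation, so that rates are needed.

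\subsection{A regularized model}

Let $k$ be a large integer and define
\[
R:=k^{1/(20\,d)}\,,\quad\delta:=R^{d+1}\,k^{-2}\,,\quad t_0:=-\,2\,\log k\,,\quad t_1:=\log(2\,R)\,.
\]
Below, $C$ does not depend on $k$. Let $\sigma_k$ be the restriction to $[t_0,t_1]$ of the second derivative of the convex function $t\mapsto w(\max\{t,t_0\})$. It is a nonnegative measure of mass $w'(t_1+)\le C\,R$. We set
\[
W_k(x):=w(t_0)+\frac1k\int\log\big(1+e^{-k\tau}\,\|x\|^k\big)\,d\sigma_k(\tau)\,.
\]
Let $V_k:=V+\frac1{2\,k^2}\,|x|^2$ on $B_R$ and $V_k:=+\infty$ elsewhere. We denote by $\F_k$ and $\T_k$ the free energy and the map \eqref{Eq} associated with $(V_k,W_k)$.

\begin{Lemma}\label{Lem:Approx}
We have $W_k\ge W$ on $B_{2R}$, $\lim_{k\to\infty}W_k(x)=W(x)$ for $x\neq0$, and
\[
\int_{B_{2R}}(W_k-W)\,dx\le C\,\delta\,,\quad\int_{B_{2R}}|\nabla W_k|\,dx\le C\,R^d\,.
\]
\end{Lemma}

\begin{proof}
Write $W_k(x)=w_k(\log\|x\|)$. For $t\le t_1$, we have $w(\max\{t,t_0\})=w(t_0)+\int(t-\tau)_+\,d\sigma_k(\tau)$, and hence
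\[
w_k(t)-w(\max\{t,t_0\})=\frac1k\int\log\big(1+e^{-k\,|t-\tau|}\big)\,d\sigma_k(\tau)\,.
\]
The right hand side is nonnegative, bounded by $C\,R/k$, and its integral in $t$ is at most $C\,R/k^2$. Moreover $0\le w(t_0)-w(t)\le C\,(t_0-t)$ for $t\le t_0$. In the variable $t=\log\|x\|$, the volume element is a multiple of $e^{d\,t}\,dt$. The first integral is thus at most $C\,R^{d+1}\,k^{-2}+C\,e^{d\,t_0}\le C\,\delta$. The second one is at most
\[
C\int_{-\infty}^{t_1}w_k'(t)\,e^{(d-1)\,t}\,dt\le C\,R^{d-1}\,\big(w_k(t_1)-w(t_0)\big)\le C\,R^{d-1}\,(R+\log k)\le C\,R^d\,.\qedhere
\]
\end{proof}

It follows that $\F\le\F_k$ on $\mathcal P$ and, if $\rho\in\mathcal P$ is bounded and supported in $B_R$, that
\begin{equation}\label{Close}
\F_k[\rho]\le\F[\rho]+C\,\delta\,\big(1+\|\rho\|_{L^\infty}\big)\,.
\end{equation}
For $N\ge2$, consider the Gibbs measure
\[
P_{k,N}(dx):=\frac1{Z_{k,N}}\,\exp\Big(-\sum_{i=1}^NV_k(x_i)-\frac1{N-1}\sum_{i<j}W_k(x_i-x_j)\Big)\,dx
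\]
and let $m_k:=\liminf_{N\to\infty}\big(-\frac1N\log Z_{k,N}\big)$, which is finite. Since
\begin{equation}\label{Product}
H(\rho^{\otimes N}\,|\,P_{k,N})=N\,\F_k[\rho]+\log Z_{k,N}
\end{equation}
is nonnegative, we know that $m_k\le\inf\F_k$.

\begin{Corollary}\label{Cor:MF}
Let $k$ be large enough, and let $\nu$ be a probability density proportional to $e^{-V_k-\phi}$, with $\phi$ Lipschitz on $B_R$. Then for any $\eta\in(0,k^{-3/2}]$,
\[
\F_k[\nu]-m_k\le\frac{k^2}\eta\int|\nabla(\phi-W_k*\nu)|^2\,\nu\,dx+C\,\eta\,k\,R^3\,.
\]
\end{Corollary}

\begin{proof}
Assume first that $\sigma_k$ has finite support. Then $P_{k,N}$ is of the form \eqref{Model} with $\kappa=k^{-2}$. There is one factor for each pair $i<j$ and each atom $\tau$, with seminorm $e^{-\tau}\,\|x_i-x_j\|$ and exponent $\sigma_k(\{\tau\})/(k\,(N-1))$. The sum of the exponents is at most $C\,N\,R/k$. We can take $B=1+k\,(t_1-t_0)\le C\,k\,R$, so that $\eta\,B\le1$ for $k$ large. Proposition~\ref{Prop:LSI} with $Q=\nu^{\otimes N}$ gives
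\[
\frac{H(\nu^{\otimes N}\,|\,P_{k,N})}N\le\frac{k^2}\eta\int\Big|\nabla\phi(x_1)-\frac1{N-1}\sum_{j=2}^N\nabla W_k(x_1-x_j)\Big|^2d\nu^{\otimes N}+C\,\eta\,k\,R^3\,.
\]
A general $\sigma_k$ is a weak limit of finitely supported measures on $[t_0,t_1]$ with the same mass. The corresponding kernels converge in $W^{1,\infty}(B_{2R})$, and the inequality is preserved. Since $\nabla W_k$ is bounded on $B_{2R}$, we can let $N\to\infty$ using \eqref{Product} and the law of large numbers.
\end{proof}

\subsection{Equilibria are minimizers}

To an equilibrium $\mu$ we associate the probability density
\[
\nu_k[\mu]:=c\,e^{-V_k-\phi_k}\,,\quad\phi_k:=W_k*(\mu\,\mathbf 1_{B_R})\,.
\]

\begin{Proposition}\label{Prop:Min}
Any equilibrium minimizes $\F$, and $\lim_{k\to\infty}m_k=m$. Moreover $\nu_k[\mu]$ converges to $\mu$ in $L^1$, uniformly for $\mu\in\M$, and stays in a fixed set $\mathcal D_C$.
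\end{Proposition}

\begin{proof}
Let $\mu$ be an equilibrium. The constants below depend on $\mu$ only through \eqref{Bounds}. The mass of $\mu$ outside of $B_R$ and the supremum of $|W*(\mu\,\mathbf 1_{\R^d\setminus B_R})|$ on $B_R$ decay faster than any power of $R$. Both are therefore $O(\delta)$. By Lemma~\ref{Lem:Approx}, we get that $|\phi_k-W*\mu|+k^{-2}\,|x|^2\le C\,\delta$ on $B_R$. Using \eqref{Eq}, we find that $\nu_k=\nu_k[\mu]$ satisfies
\[
|\nu_k-\mu|\le C\,\delta\,\mu\quad\mbox{on}\quad B_R\,.
\]
This proves the last statement. By \eqref{Close} and the continuity of $\F$ on $\mathcal D_C$, it also shows that $\F_k[\nu_k]\to\F[\mu]$. By Lemma~\ref{Lem:Approx} again,
\[
|\nabla(\phi_k-W_k*\nu_k)|=|\nabla W_k*(\mu\,\mathbf 1_{B_R}-\nu_k)|\le C\,\delta\,R^d\quad\mbox{on}\quad B_R\,.
\]
Corollary~\ref{Cor:MF} with $\eta=k^{-3/2}$ now gives
\[
0\le\F_k[\nu_k]-m_k\le C\,\big(R^{4d+2}+R^3\big)\,k^{-1/2}\le C\,k^{-1/5}\,.
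\]
Hence $\F[\mu]=\lim_{k\to\infty}m_k$ for every equilibrium $\mu$. By Lemma~\ref{Lem:Compact}, one of them is a minimizer, so this common value is $m$.
\end{proof}

\section{Uniqueness}\label{Sec:Unique}

At this stage, $\M$ is the set of all centered equilibria. We shall prove that it is a compact analytic set and that it is contractible. The topology of analytic sets has long been used in bifurcation theory: see for instance \cite{Da}. We need two facts about a nonempty compact set $\Sigma$ which is the zero set of finitely many real analytic functions on an open subset of $\R^l$.
\begin{enumerate}
\item[(d)] $\Sigma$ is homeomorphic to a finite simplicial complex \cite{Lo}. It is therefore a retract of a neighborhood in any metric space in which it is embedded.
\item[(e)] If $\Sigma$ has dimension $j$, then $H_j(\Sigma;\mathbb Z/2\mathbb Z)\neq0$, since $\Sigma$ carries a fundamental class modulo $2$ \cite{BH}. In particular, if $\Sigma$ is contractible, then it is a point.
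\end{enumerate}

\subsection{The set of the minimizers is analytic}

\begin{Lemma}\label{Lem:Analytic}
The set $\M$ is homeomorphic to a compact analytic set $\Sigma$ as above.
\end{Lemma}

\begin{proof}
On $X:=L^\infty(\R^d)$, define
\[
g(\phi):=\frac{e^{-\phi}}{\int e^{-U-\phi}\,dx}\quad\mbox{and}\quad\mathcal Au(x):=\int\big(W(x-y)-W_+(x)\big)\,u(y)\,e^{-U(y)}\,dy\,.
\]
The map $g$ is real analytic, and it is bounded and Lipschitz on bounded sets. By Lemma~\ref{Lem:Bounds}, the relations $\phi=W*\mu-W_+$ and $\mu=g(\phi)\,e^{-U}$ define a bijection between the equilibria and the solutions $\phi\in X$ of $\phi=\mathcal A\,g(\phi)$. For $\mu\in\M$ we have $\|\phi\|_X\le M$, with $M$ independent of $\mu$.

The functions $y\mapsto W_+(x-y)-W_+(x)$ are uniformly Lipschitz and vanish at the origin. They form a relatively compact subset of $L^1(e^{-U}dy)$. So do the functions $W_-(x-\cdot)$, which depend continuously on $x$ in this space and tend to $0$ as $|x|\to\infty$. Hence $\mathcal A$ is a norm limit of finite rank operators. We choose one of them, $\mathcal A_0$, such that $\mathcal R:=(\mathcal A-\mathcal A_0)\circ g$ is bounded by $\frac12$ and $\frac12$-Lipschitz on the ball $\{\|\phi\|_X\le M+2\}$.

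Let $O$ be the open ball of radius $M+1$ in the range of $\mathcal A_0$. For $\xi\in O$, the equation $\phi=\xi+\mathcal R(\phi)$ has a unique solution $\phi(\xi)$ with $\|\phi(\xi)\|_X\le M+2$. It is analytic in $\xi$ by the implicit function theorem. Let $\Sigma$ be the set of the $\xi\in O$ such that $\xi=\mathcal A_0\,g(\phi(\xi))$ and $g(\phi(\xi))\,e^{-U}$ satisfies \eqref{Center}. It is defined by finitely many analytic equations.

By Proposition~\ref{Prop:Min}, $\xi\mapsto g(\phi(\xi))\,e^{-U}$ maps $\Sigma$ into $\M$. This map is continuous and bijective, and its inverse is given by $\xi=\phi-\mathcal R(\phi)$ with $\phi=W*\mu-W_+$. In particular $\|\xi\|_X\le M+\frac12$ on $\Sigma$. Hence $\Sigma$ is compact and the map is a homeomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Main}}

\emph{Step 1. A retraction.} By (d), there is a retraction onto $\M$ of a neighborhood of $\M$ in $L^1$. By Lemma~\ref{Lem:Compact}, for $\eps>0$ small enough, this neighborhood contains all centered elements of
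\[
\mathcal L:=\{\mu\in\mathcal P\,:\,\F[\mu]\le m+\eps\}\,.
\]
Composing with the centering map, we find that $\M$ is a retract of $\mathcal L$. To prove that $\M$ is contractible, it is enough to show that the inclusion $\M\to\mathcal L$ is homotopic to a constant.

\smallskip\noindent\emph{Step 2. Reduction to the regularized model.} We use Proposition~\ref{Prop:Min}, the compactness of $\M$, the continuity of $\F$ on $\mathcal D_C$, and \eqref{Close}. They allow us to fix $k$ such that, for any $\mu\in\M$, the segment joining $\mu$ to $\nu_k[\mu]$ lies in $\mathcal L$ and $\F_k[\nu_k[\mu]]<m+\eps$. The inclusion is then homotopic in $\mathcal L$ to the continuous map $\nu_k$.

Let $\Lambda$ be the Lipschitz constant of $W_k$ on $B_{2R}$. Let $\mathcal C$ be the set of the probability densities $e^{-V_k-\phi}$ such that $\phi$ is $\Lambda$-Lipschitz on $B_R$. This set is convex, and it is compact by the Arzel\`a--Ascoli theorem. It contains $\nu_k[\M]$ and $\T_k\,\mathcal C$. Both $\F_k$ and $\T_k$ are continuous on $\mathcal C$.

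\smallskip\noindent\emph{Step 3. A deformation.} For $\nu\in\mathcal C$, let $D_h\,\nu:=\nu+h\,(\T_k\nu-\nu)$. Fix $h_0\in(0,1]$ such that $h_0\,\sup_{B_{2R}}|W_k|\le\frac12$. The computation leading to \eqref{Descent}, applied to $\F_k$, and Pinsker's inequality give
\[
\F_k[D_h\,\nu]\le\F_k[\nu]-\frac h4\,\|\T_k\nu-\nu\|_{L^1}^2\quad\forall\,h\in[0,h_0]\,.
\]
If $\T_k\nu=\nu$, then Corollary~\ref{Cor:MF} with $\eta\to0$ shows that $\F_k[\nu]=m_k<m+\eps$. Hence $\|\T_k\nu-\nu\|_{L^1}$ is bounded from below by a positive constant on the compact set $\mathcal C\cap\{\F_k\ge m+\eps\}$. Some iterate $D_{h_0}^j$ therefore maps $\mathcal C$ into $\{\F_k\le m+\eps\}$, which is contained in $\mathcal L$.

By letting $h$ vary from $0$ to $h_0$, we see that $\nu_k$ is homotopic in $\mathcal L$ to $D_{h_0}^j\circ\nu_k$. This last map is homotopic in $\mathcal L$ to a constant, because $\mathcal C$ is convex.

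\smallskip\noindent\emph{Step 4. Conclusion.} The set $\M$ is contractible. By Lemma~\ref{Lem:Analytic} and (e), it consists of a single density $\mu_\infty$. This density is even, since $\M$ is invariant under $x\mapsto-\,x$. By Proposition~\ref{Prop:Min}, any equilibrium is equal to $\mu_\infty$ after centering. Conversely, the translates of $\mu_\infty$ along $L$ solve \eqref{Eq}.\qed

\section{Spectral gap inequalities}\label{Sec:Gap}

We deduce Theorem~\ref{Thm:Gap} from a second order expansion of a Pr\'ekopa type inequality, as is done in \cite{BL} for log-concave measures. Even and odd functions are treated separately. The use of mixtures for odd functions is borrowed from \cite{BK}.

\subsection{A Pr\'ekopa type inequality}

\begin{Lemma}\label{Lem:Prekopa}
Let $P$ be as in \eqref{Model}. Let $F$ and $G$ be bounded and continuous, with $G$ even and $F$ either even or odd. Assume that $\frac\kappa2\,|x|^2+\theta\,F(x)+\frac12\,\theta^2\,G(x)$ is convex on $\R^n\times[-\theta_0,\theta_0]$. Then
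\begin{equation}\label{Prekopa}
\log\int e^{-\theta F-\theta^2G/2}\,dP\le-\,\theta\int F\,dP\quad\forall\,\theta\in[-\theta_0,\theta_0]\,.
\end{equation}
\end{Lemma}

\begin{proof}
If $F$ is even, we apply Lemma~\ref{Lem:LC} to $\Theta+\theta\,F+\frac12\,\theta^2\,G$. The integral in the left hand side of \eqref{Prekopa} is equal to $c'\int e^{\sum_i\eps_is_i}\,Z(s,\theta)\,ds$. By (b), its logarithm is concave in $\theta$, and so lies below its tangent at $0$.

If $F$ is odd, then $\theta\mapsto\int e^{-\theta F-\theta^2G/2}\,dP_s$ is even, and it is log-concave by (b). It is thus bounded by $1$. We integrate against $\overline P(s)\,ds$ and notice that $\int F\,dP=0$.
\end{proof}

For $F\in C_c^\infty$ and $\eta>0$, the convexity assumption holds for some $\theta_0>0$ with
\begin{equation}\label{G}
G=\frac1\kappa\,|\nabla F|^2+\eta\,.
\end{equation}
Indeed the Hessian at $\theta=0$ is the quadratic form $(y,z)\mapsto\kappa\,|y+\frac z\kappa\,\nabla F|^2+\eta\,z^2$. It is uniformly positive definite, and for other values of $\theta$ it changes by $O(\theta)$, uniformly in $x$.

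\subsection{Proof of Theorem~\ref{Thm:Gap}}

Here $V_k-\frac\kappa2\,|x|^2$ is convex for the constant $\kappa$ of the theorem.

\smallskip\noindent\emph{Step 1. The particle system.} Replace $(V,W)$ by $(V_k,W_k)$ in the definition of $P$. By Lemma~\ref{Lem:Approx} and dominated convergence, the resulting measures converge to $P$ in total variation. As in the proof of Corollary~\ref{Cor:MF}, each of them is a limit in total variation of measures of the form \eqref{Model}. Hence \eqref{Prekopa} holds for $P$, and for $P_{k,N}$ as well.

Let $F\in C_c^\infty$ be even or odd, and let $G$ be given by \eqref{G}. At order $\theta^2$, \eqref{Prekopa} reads $\mathrm{Var}_P(F)\le\int G\,dP$. We let $\eta\to0$ and get (i) for such functions. Since $P$ is even, both sides of (i) are additive with respect to the decomposition of $F$ into even and odd parts.

\smallskip\noindent\emph{Step 2. The linearized equation.} Let $\phi\in C_c^\infty(\R^d)$ be even or odd, and let $\zeta:=\frac1\kappa\,|\nabla\phi|^2+\eta$. The functions $F=\sum_i\phi(x_i)$ and $G=\sum_i\zeta(x_i)$ satisfy the assumptions of Lemma~\ref{Lem:Prekopa}, with $\theta_0$ independent of $N$. By Proposition~\ref{Prop:Min}, we can choose $N=N(k)$ such that $\frac1N\log Z_{k,N}\to-\,m$ as $k\to\infty$. Up to a subsequence, $\frac1N\int F\,dP_{k,N}$ has a limit $b$.

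Let $\rho\in\mathcal D_C$ for some $C$, and let $\rho_k$ be its normalized restriction to $B_R$. By \eqref{Prekopa}, Jensen's inequality with respect to $\rho_k^{\otimes N}$, and \eqref{Product},
\[
\F_k[\rho_k]+\frac{\log Z_{k,N}}N+\int\big(\theta\,\phi+\tfrac12\,\theta^2\,\zeta\big)\,\rho_k\,dx\ge\frac\theta N\int F\,dP_{k,N}\,.
\]
Using \eqref{Close}, we pass to the limit and get
\[
\F[\rho]-m+\int\big(\theta\,\phi+\tfrac12\,\theta^2\,\zeta\big)\,\rho\,dx\ge\theta\,b\quad\forall\,\theta\in[-\theta_0,\theta_0]\,.
\]
The choice $\rho=\mu_\infty$ shows that $b=\int\phi\,\mu_\infty\,dx$. Next we take $\rho=(1-\theta\,f)\,\mu_\infty$, for which $\F[\rho]-m=\frac12\,\theta^2\,\mathsf Q_1[f]+O(\theta^3)$. Letting $\theta\to0$ and then $\eta\to0$, we obtain
\begin{equation}\label{Dual}
2\int\phi\,f\,\mu_\infty\,dx\le\mathsf Q_1[f]+\frac1\kappa\int|\nabla\phi|^2\,\mu_\infty\,dx\,.
\end{equation}
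Since $\mu_\infty$ and $W$ are even, we may apply \eqref{Dual} to the even parts and to the odd parts of $\phi$ and $f$, and add the results. By approximation, \eqref{Dual} then holds for any bounded Lipschitz function $\phi$.

If $f\,\mu_\infty\neq0$, a small multiple of a function $\phi$ such that $\int\phi\,f\,\mu_\infty\,dx>0$ shows that $\mathsf Q_1[f]>0$. Finally, $\phi_f$ is bounded by \eqref{Bounds}, because $\int f\,\mu_\infty\,dx=0$ and $W_+$ is Lipschitz. If $\phi_f$ is Lipschitz, then \eqref{Dual} with $\phi=\phi_f$ is the inequality $\kappa\,\mathsf Q_1[f]\le\mathsf Q_2[f]$.\qed

\section{Concluding remarks}\label{Sec:Conclusion}

We end with some comments on the scope of the results.
\begin{enumerate}
\item Convexity of $W$ as a function of $\log\|x\|$ cannot be relaxed to convexity as a function of $-\,\|x\|^{-\alpha}$, however small $\alpha\in(0,d)$ is. The obstruction is the one known for softened gravity \cite{Ki}. Take $B_1$ as a container and $W=-\,\beta\,\max\{r,\|x\|\}^{-\alpha}$. For $\beta>0$ small, independently of $r$, we have $0\le-\,W*\mu\le\log2$ whenever $\mu\le2/|B_1|$. Then $\T$ preserves this bound, and Schauder's theorem gives an equilibrium with $\F\ge-\log(2\,|B_1|)$. The uniform density on $B_{r/2}$ has free energy $d\,\log(2/r)-\log|B_1|-\frac12\,\beta\,r^{-\alpha}$, which is lower for small $r$. A minimizer is then a second equilibrium.
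\item The symmetry of $V$ is essential in Lemma~\ref{Lem:LC}. We do not know whether Theorem~\ref{Thm:Main} holds for all convex potentials. No symmetry is required of the equilibria, because the measure $Q$ in Proposition~\ref{Prop:LSI} is arbitrary. Their symmetry is a conclusion.
\item The linearity of the diffusion enters through \eqref{Product}, which relates the free energy to a particle system. For a diffusion $\Delta\mu^m$ with $m>1$ and a non-convex anisotropic kernel, our method gives no information.
\end{enumerate}

\end{document}
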